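\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PA}{\mathbf{PA}}
\newcommand{\CLA}[1]{\mathbf{CLA#1}}
\newcommand{\CLAinf}{\mathbf{CLA}^{\infty}}
\newcommand{\All}{\mathord{\mbox{\large$\sqcap$}}}
\newcommand{\Ex}{\mathord{\mbox{\large$\sqcup$}}}
\newcommand{\prc}{\mathord{\curlywedge}}
\newcommand{\pcr}{\mathord{\curlyvee}}
\newcommand{\brc}{\mathord{\circ}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\Plan}{\mathrm{Plan}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\title{Clarithmetic for unrestricted computability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

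\begin{abstract}
Japaridze showed that the systems $\CLA8$, $\CLA9$ and $\CLA{10}$ of clarithmetic capture three notions of $\PA$-provable computability. This paper removes the provability hypothesis. The recursively axiomatized system $\CLA{10}$ is shown to represent \emph{every} computable arithmetical problem. It suffices to add to $\CLA9$ the axioms $S\sqcup\neg S$ for $\Pi_2$ sentences $S$, and the same axioms added to $\CLA8$ give exactly the problems solvable in recursive time. In neither case can $\Pi_2$ be lowered to $\Pi_1$. System $\CLA9$ is shown to need no nonlogical rules. Finally, when recurrence operators are admitted, no sound recursively enumerable (or even $\Sigma^1_1$) theory is extensionally complete, yet the computable sentences are exactly the logical consequences of finitely many axioms. It follows that validity in first-order computability logic with recurrences is $\Pi^1_1$-hard, and so has no recursive axiomatization.
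\end{abstract}

\section{Introduction}

Clarithmetic is number theory based on Japaridze's computability logic (CoL). Its sentences denote games, and a sentence is \emph{computable} when some machine (HPM) wins its game. We use the terminology of \cite{I,III}; the results we need are stated in Section~\ref{prelim}.

A theory is \emph{extensionally} complete for a class of problems if each problem in the class is represented by some theorem. It is \emph{intensionally} complete if it proves every sentence representing such a problem. By \cite{III}, $\CLA8$ represents exactly the problems solvable in $\PA$-provably recursive time. $\CLA9$ proves $X$ iff $\PA$ proves of some particular machine that it wins $X$, and $\CLA{10}$ proves $X$ iff $\PA$ proves that a machine winning $X$ exists. The other completeness theorems of clarithmetic \cite{I,II,XI,baby} concern bounded complexity. Several of them become intensional when all true sentences of $\PA$ are added as axioms.

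For unrestricted computability there is an obstacle. Section~15 of \cite{I} shows that a recursively axiomatized system cannot be extensionally complete if solutions can be effectively extracted from its proofs. Our first result, Theorem~\ref{main}, shows that without effective extraction the obstacle disappears:
\begin{quote}
\emph{An arithmetical problem is computable iff it is provable in $\CLA{10}$.}\footnote{As in \cite{I,III}, representation means literal equality of games. For computable $A$, Lemma~4.4 of \cite{III} gives a theorem of $\CLA9$ representing the different game $\bot\vee A$. By Theorem~\ref{main}(c), $\CLA9$ need not represent $A$ itself.}
\end{quote}
The idea is as follows. Let $\M$ win $X$. We weaken each literal of $X$ by a false sentence that in effect denies the correctness of $\M$. This does not change the game. It does make $\M$ provably successful, except that $\M$ might remain silent in a position which is lost whatever the literals mean. That this never happens is a $\Pi_2$ sentence $S$. If $S$ fails, all the weakened literals are true and the game is trivial. So a single case distinction $S\sqcup\neg S$ suffices. The same method turns $\CLA8$ into a theory of recursive time.

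Our second result, Theorem~\ref{norules}, strengthens the intensional completeness theorem for $\CLA9$. Both of its nonlogical rules can be replaced by two axioms.

One would next like these results to survive the addition of recurrence operators, which give games of infinite depth. For recursively enumerable theories they do not (Theorem~\ref{nogo}). But if logical consequence keeps its semantic definition, finitely many axioms give full intensional completeness, with no provability hypothesis (Theorem~\ref{full}). Thus the logic itself is not axiomatizable (Corollary~\ref{hard}). Finding axiomatizations for recurrences is singled out as a central challenge in \cite{sep}, and was achieved for a propositional fragment in \cite{taming}. We know of no earlier proof that the first-order task is impossible.

Several ideas are borrowed. Weakening literals by a false sentence is the device of \cite[Section~14]{I}, and the axioms $S\sqcup\neg S$ appear as examples in \cite{III}. Lemma~\ref{key} reorganizes the completeness argument of \cite[Section~4]{III}. The application axiom of Section~\ref{rules} is a form of Markov's principle, familiar from realizability \cite{Tro}. Section~\ref{rec} uses the standard trick of merging several occurrences of a predicate into one \cite{FR}, and its plan parallels Ehrenfeucht's argument for Henkin quantifiers \cite{Hen}. A different categoricity property of clarithmetic, based on Tennenbaum's theorem, is noted in \cite{baby}. It does not apply here, because in a logical consequence the premises need not be played computably.

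\section{Technical preliminaries}\label{prelim}

\subsection{Conventions and known results}

Until Section~\ref{rec}, formulas are those of the language of $\PA$ extended by the binary connectives $\sqcap,\sqcup$ and the quantifiers $\All,\Ex$. Negation applies only to atoms, among which are $\top$ and $\bot$. A \emph{literal} of a formula is an occurrence of a negated atom or of an unnegated atom. A formula without choice operators is \emph{elementary}. $\All F$ is the $\All$-closure of $F$. The game of a sentence $X$ under the standard interpretation is $X^\dagger$. Such games are the \emph{arithmetical problems}, and a problem is \emph{provable} in a theory if it is $X^\dagger$ for some theorem $X$.

A general \emph{interpretation} consists of a nonempty domain, an assignment of an individual to each constant (binary numeral), and meanings for $',+,\times$. Blind quantifiers range over the domain, and choice quantifiers over the constants. Write $\brc$ for branching recurrence. $F$ is a \emph{logical consequence} of $E_1,\dots,E_n$ iff a single HPM wins
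\begin{equation}\label{lc}
\brc E_1\wedge\dots\wedge\brc E_n\rightarrow F
\end{equation}
under every interpretation. For recurrence-free formulas this is equivalent to provability of the corresponding sequent in $\mathbf{CL12}$ \cite[Theorem~10.1]{basis}. So, to justify the rule LC of Logical Consequence, it is enough to give a legal strategy for $F$ that may open any number of copies of the premises. We may assume that Environment plays legally and that the provider of each copy wins it.

A \emph{$\top$-delay} of a run is obtained by postponing moves of $\top$, keeping the order of each player's own moves. All games considered here are \emph{static} \cite{intro,begin}: if a run is won by $\top$, or is not $\top$-illegal, the same holds for its $\top$-delays. If an HPM runs in time $\chi$, each of its moves comes at most $\chi(\ell)$ steps after the preceding move of either player (or the start). Here $\ell$ is the greatest size of Environment's moves so far.

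$\CLA7$ has the Peano axioms, the axiom $\All x\Ex y(y=x')$, the rule LC, and Induction: from $\All F(0)$ and $\All(F(x)\rightarrow F(x'))$ infer $\All F(x)$. $\CLA8$ and $\CLA9$ add to it, respectively, the rules FS and IS:
\[
\frac{\All(F\sqcup\neg F)\qquad \All\exists xF}{\All\Ex xF},
\qquad\qquad
\frac{\All(F\sqcup\neg F)}{\All(\exists xF\rightarrow\Ex xF)}
\qquad(F\mbox{ elementary}).
\]
FS is derivable from IS and LC. $\CLA{10}$ adds to $\CLA9$ the rule that infers $\Ex xF$ from an elementary sentence $\exists xF$.

\begin{fact}[\cite{III}]\label{known}
\begin{enumerate}
\item[(a)] If $\PA$ proves that a particular HPM solves $X$ within a particular provably recursive time bound, then $\CLA8\vdash X$ (Theorem~3.2).
\item[(b)] $\CLA9\vdash X$ iff, for some HPM $\M$, $\PA$ proves that $\M$ wins $X$ (Theorem~4.1).
\item[(c)] $\CLA{10}\vdash X$ iff $\PA$ proves that $X$ is computable (Theorem~5.1).
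\item[(d)] For LC, Induction, FS and IS, a solution of the conclusion can be effectively constructed from solutions of the premises. The first three rules preserve solvability in recursive time.
\end{enumerate}
\end{fact}

Clause (d) is what the soundness proofs in Sections~3.1 and 4.1 of \cite{III} establish before they are formalized in $\PA$. For LC see also \cite[Theorem~10.5]{basis}.

\subsection{Plans}

Fix a sentence $X$. A legal move resolves a surface occurrence of a choice operator. Its \emph{type} records the player, the occurrence and, for a connective, the component chosen. We write $j(c)$ for the move of type $j$ with constant $c$; for connectives, $c$ is ignored. A \emph{shape} is the sequence $\sigma$ of types of a legal position. There are finitely many shapes. The positions of shape $\sigma$ are written $\sigma(\vec c)$, and $\sigma(\vec c)$ brings $X$ down to a formula $X_\sigma(\vec c)$. Under any interpretation, $\top$ wins the run $\sigma(\vec c)$ iff the \emph{elementarization} $\|X_\sigma(\vec c)\|$ is true. The latter is obtained by replacing surface $\sqcup,\Ex$-subformulas by $\bot$ and surface $\sqcap,\All$-subformulas by $\top$.

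Fix also a Turing machine $e$. For each $\top$-type $j$ such that $\sigma j$ is a shape, let $P_{\sigma,j}(\vec s,t,y)$ be a natural $\Sigma_1$ formula for the primitive recursive predicate ``on input $\sigma(\vec s)$, machine $e$ halts within $t$ steps with output $j(y)$''. Put
\[
Q_\sigma(\vec s,t)\ :=\ \bigvee_j\exists y\,P_{\sigma,j}(\vec s,t,y).
\]
This says that $e$ proposes a legal move within $t$ steps, and is also primitive recursive. Define formulas $C_\sigma$, saying that $\top$ has followed $e$ so far. For the empty shape, $C_\sigma$ is $\top$, and
\[
C_{\sigma j}(\vec s,y):=
\begin{cases}
C_\sigma(\vec s)&\mbox{if $j$ is a $\bot$-type,}\\
C_\sigma(\vec s)\wedge\exists t\,P_{\sigma,j}(\vec s,t,y)&\mbox{if $j$ is a $\top$-type.}
\end{cases}
\]
Finally, let
\[
\Plan_X(e)\ :=\ \bigwedge_\sigma\forall\vec s\,\bigl(C_\sigma(\vec s)\wedge\neg\exists t\,Q_\sigma(\vec s,t)\rightarrow\|X_\sigma(\vec s)\|\bigr).
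\]

\begin{lemma}\label{plan}
For every HPM $\M$ there is an $e$ such that $\PA$ proves ``if $\M$ wins $X$, then $\Plan_X(e)$''. If $X$ has a recursive time solution, then $\Plan_X(e)$ is true for some $e$ that halts on all inputs.
\end{lemma}

\begin{proof}
For a position $\Phi$, the \emph{$\Phi$-scenario} is the following play of $\M$. Whenever the current position is a proper initial segment of $\Phi$ and the next move of $\Phi$ is Environment's, Environment makes it before $\M$ takes another step. Otherwise Environment is silent. (As in \cite[Lemma~4.2]{III}, $\bot$-moves may be appended to the run tape of any configuration.) On input $\Phi$, let $e$ simulate this scenario until the position is $\Phi$, and then output the next move of $\M$, if there is one.

Suppose the $\Phi$-scenario reaches $\Phi$. Then the $\seq{\Phi,\bot\beta}$-scenario reaches $\seq{\Phi,\bot\beta}$. If $e$ outputs $\alpha$ on $\Phi$, the $\seq{\Phi,\top\alpha}$-scenario likewise reaches $\seq{\Phi,\top\alpha}$. Hence $C_\sigma(\vec c)$ implies that the $\sigma(\vec c)$-scenario reaches $\sigma(\vec c)$.

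Assume in addition $\neg\exists t\,Q_\sigma(\vec c,t)$. Any further move of $\M$ in this scenario would be illegal. So, if $\M$ wins $X$, it makes no further move and $\|X_\sigma(\vec c)\|$ is true. This reasoning treats finitely many shapes and uses only basic properties of simulation, so it can be carried out in $\PA$.

Now let $\M$ solve $X$ in recursive time $\chi$, which we may take to be nondecreasing. Modify $e$ to halt with the empty string, which is not a legal move, in three cases: the input is not a position; the simulated play departs from $\Phi$ before reaching it; or $\M$ stays silent for more than $\chi(|\Phi|)$ steps, where $|\Phi|$ is the symbolwise length of $\Phi$. In the last case $\M$ would never move again. So $e$ now always halts, and proposes the same legal moves as before.
\end{proof}

For an elementary sentence $S$, and with $j_1,\dots,j_m$ the $\top$-types available after $\sigma$, let
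\begin{align*}
I_\sigma&:=\All\vec s\,\All t\,\bigl(\neg Q_\sigma(\vec s,t)\sqcup\Ex yP_{\sigma,j_1}(\vec s,t,y)\sqcup\dots\sqcup\Ex yP_{\sigma,j_m}(\vec s,t,y)\bigr),\\
R^S_\sigma&:=\All\vec s\,\bigl(S\wedge\exists t\,Q_\sigma(\vec s,t)\rightarrow\Ex t\,Q_\sigma(\vec s,t)\bigr).
\end{align*}

\begin{lemma}\label{key}
$S\rightarrow X$ is a logical consequence of $S\rightarrow\Plan_X(e)$ and the sentences $I_\sigma,R^S_\sigma$ for all shapes $\sigma$.
\end{lemma}

\begin{proof}
We keep a record $\sigma(\vec c)$ of the play of $X$, initially empty. Each time the record changes, we drop our pending queries and begin a new stage. In a stage, we open a copy of $R^S_\sigma$ and choose $\vec c$ in it. If its provider answers $d$, we open a copy of $I_\sigma$ and choose $\vec c,d$ in it. If this is brought down to some $P_{\sigma,j}(\vec c,d,b)$, we make the move $j(b)$ in $X$ and record it. Throughout, we watch for unrecorded moves of Environment in $X$, and record the earliest when we see it.

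Moves available simultaneously to the two players resolve different surface occurrences, and therefore commute. So our moves are legal, and the final record $\sigma(\vec c)$ leads to the same formula as the real run.

Assume $S$ is true and all providers win. Then $C_\sigma(\vec c)$ is true, by induction on the stages. Suppose $\exists t\,Q_\sigma(\vec c,t)$ were true. In the last stage, the provider of $R^S_\sigma$ would have to supply a $d$ with $Q_\sigma(\vec c,d)$. The provider of $I_\sigma$ would then have to supply a move, and a new stage would begin. So $\exists t\,Q_\sigma(\vec c,t)$ is false, and $\Plan_X(e)$ gives $\|X_\sigma(\vec c)\|$.
\end{proof}

\section{$\CLA8_2$ and $\CLA9_2$, theories of recursive time and of unrestricted computability}

Let $\CLA8_n$ and $\CLA9_n$ be the results of adding to $\CLA8$ and $\CLA9$ the axioms
\[
S\sqcup\neg S\qquad(S\mbox{ an elementary $\Pi_n$ sentence}).
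\]
These theories are recursively axiomatized. By Fact~\ref{known}(c), $\CLA{10}$ proves the new axioms, so it contains all of these theories.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] An arithmetical problem is computable iff it is provable in $\CLA9_2$, and iff it is provable in $\CLA{10}$.
\item[(b)] An arithmetical problem has a recursive time solution iff it is provable in $\CLA8_2$.
\item[(c)] For some total recursive $f$, the problem $\All x\Ex y(y=f(x))$ is not provable in $\CLA9_1$. Hence both (a) and (b) fail with the subscript $1$ in place of $2$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the soundness part of Theorem \ref{main}}

Each new axiom is solved in constant time, either by choosing the left disjunct or by choosing the right one. The old axioms have recursive time solutions. So Fact~\ref{known}(d) gives the ``if'' parts for $\CLA8_2$ and $\CLA9_2$. For $\CLA{10}$, use Fact~\ref{known}(c) and the soundness of $\PA$.

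\subsection{Proof of the completeness part of Theorem \ref{main}}

We treat (a) and (b) together. Let $X$ have a solution of the relevant kind. By Lemma~\ref{plan}, fix $e$ such that $\Plan_X(e)$ is true and, in case (b), $e$ always halts.

Call a shape $\sigma$ \emph{forced} if $\|X_\sigma\|$ is false when all literals inherited from $X_\sigma$ are replaced by $\top$. Literals occur only positively, so for forced $\sigma$ the formula $\|X_\sigma(\vec s)\|$ is logically false. Hence $\Plan_X(e)$ implies
\begin{equation}\label{live}
\bigwedge_{\sigma\ \mathrm{forced}}\forall\vec s\,\bigl(C_\sigma(\vec s)\rightarrow\exists t\,Q_\sigma(\vec s,t)\bigr).
\end{equation}
Both $C_\sigma$ and $Q_\sigma$ are $\Sigma_1$ up to equivalence. In case (a), let $S$ be a $\Pi_2$ sentence that is $\PA$-equivalent to \eqref{live}. In case (b), let $S$ be a $\Pi_2$ sentence that is $\PA$-equivalent to ``\eqref{live}, and $e$ halts on all inputs''. In both cases $S$ is true. Put
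\[
\LL:=\neg\bigl(S\wedge\Plan_X(e)\bigr),
\]
and let $Y$ result from $X$ by replacing each literal $L$ with $L\vee\LL$. Since $\LL$ is a false elementary sentence, $Y^\dagger=X^\dagger$. Also, $Y$ has the same shapes as $X$, and hence the same formulas $C_\sigma,Q_\sigma,I_\sigma,R^S_\sigma$. We show that $Y$ is a theorem.

\begin{lemma}\label{yplan}
$\PA\vdash S\rightarrow\Plan_Y(e)$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and argue in $\PA$. Assume $S$, $C_\sigma(\vec s)$ and $\neg\exists t\,Q_\sigma(\vec s,t)$. If $\sigma$ is forced, this contradicts \eqref{live}. So suppose it is not. If $\LL$ holds, every $L\vee\LL$ is true, and then $\|Y_\sigma(\vec s)\|$ is true because $\sigma$ is not forced. If $\LL$ fails, then $\Plan_X(e)$ holds and gives $\|X_\sigma(\vec s)\|$. This implies $\|Y_\sigma(\vec s)\|$.
\end{proof}

\begin{lemma}\label{res}
All $I_\sigma$ and $R^S_\sigma$ are provable in $\CLA9$ in case (a), and in $\CLA8_2$ in case (b).
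\end{lemma}

\begin{proof}
The sentences $I_\sigma$ and $\All(Q_\sigma\sqcup\neg Q_\sigma)$ have evident primitive recursive time solutions, verifiable in $\PA$. By Fact~\ref{known}(a), they are theorems of $\CLA8$. In case (a), IS and LC now give $R^S_\sigma$.

In case (b), let $H(\vec s,t)$ say that $e$ halts on $\sigma(\vec s)$ within $t$ steps, and let $F:=\neg S\vee H$. As above, $\CLA8$ proves $\All(H\sqcup\neg H)$. With the axiom $S\sqcup\neg S$, LC gives $\All(F\sqcup\neg F)$. Since $S$ provably implies that $e$ always halts, $\PA\vdash\forall\vec s\,\exists tF$. So FS gives $\All\vec s\,\Ex tF$. Finally, $\PA$ proves
\[
F(\vec s,t)\wedge S\wedge\exists u\,Q_\sigma(\vec s,u)\rightarrow Q_\sigma(\vec s,t),
\]
and $R^S_\sigma$ follows by LC.
\end{proof}

By Lemmas~\ref{key}, \ref{yplan} and \ref{res}, the relevant theory proves $S\rightarrow Y$. It remains to see that $Y$ is a logical consequence of $S\rightarrow Y$ and the axiom $S\sqcup\neg S$. Wait for the provider of the axiom to choose. If it chooses $S$, play copycat between $Y$ and the consequent of $S\rightarrow Y$. If it chooses $\neg S$, then $\LL$ is true. In that case, resolve every surface $\sqcup$ or $\Ex$ of $Y$ by the move $0$ whenever one appears. The final elementarization is built by $\wedge,\vee,\forall,\exists$ from $\top$ and true formulas $L\vee\LL$, so it is true. This proves (a) and (b).

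\subsection{The optimality of $\Pi_2$}

We prove (c). Given a $\CLA9_1$-proof, an oracle for the halting problem tells us which disjunct to choose in each axiom $S\sqcup\neg S$ used. By Fact~\ref{known}(d), we can then construct a solution of the theorem proved.

Call a sentence \emph{functional} if it has the form $\mathsf Q_1\All x\,\mathsf Q_2\Ex yF$, where $F$ is elementary and the $\mathsf Q_i$ are strings of blind quantifiers. Every sentence representing a problem $\All x\Ex y(y=f(x))$ is functional. Indeed, a choice operator in the scope of $\wedge$ or $\vee$ produces moves with a prefix, whereas the legal runs of this problem are the initial segments of the runs $\seq{\bot c,\top d}$.

A solution of a functional sentence must answer every $c$. So its answers, when $c$ is played at the start, form a total recursive function. Let $E$ be the set of indices of total functions obtained in this way from $\CLA9_1$-proofs of functional sentences. It is enumerable with the halting oracle, and hence $\Sigma_2$.

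If (c) failed, every total recursive function would have an index in $E$. Since running times of total machines are total recursive, we would have
\[
\varphi_k\mbox{ is total}\iff\exists i\in E\ \forall x\,\forall t\,\bigl(\varphi_i(x)=t\rightarrow\varphi_k(x)\mbox{ halts within $t$ steps}\bigr).
\]
The right side is $\Sigma_2$, while totality is $\Pi_2$-complete \cite{Rog}. This contradiction proves the first claim of (c). The second follows because $\All x\Ex y(y=f(x))$ has a recursive time solution and $\CLA8_1\subseteq\CLA9_1$.

\section{$\CLA9^-$, a theory without nonlogical rules}\label{rules}

Let $x\cdot y=z$ be a natural $\Sigma_1$ formula saying that Turing machine $x$ halts on input $y$ with output $z$. The only rule of $\CLA9^-$ is LC. Its axioms are those of $\PA$ together with
\begin{align*}
\mathrm{Succ}:&\quad\All x\Ex y(y=x'),\\
\mathrm{Eq}:&\quad\All x\All y(x=y\sqcup x\neq y),\\
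\mathrm{App}:&\quad\All x\All y\bigl(\exists z(x\cdot y=z)\rightarrow\Ex z(x\cdot y=z)\bigr).
\end{align*}

\begin{theorem}\label{norules}
$\CLA9^-$ proves a sentence $X$ iff, for some HPM $\M$, $\PA$ proves that $\M$ wins $X$. Thus $\CLA9^-$ and $\CLA9$ have the same theorems.
\end{theorem}

\subsection{Proof of the soundness part of Theorem \ref{norules}}

$\PA$ verifies the obvious solutions of the three axioms. For App, the solution simulates $x$ on $y$ and plays the output if there is one. By Fact~\ref{known}(b), the axioms are theorems of $\CLA9$. Hence so are all theorems of $\CLA9^-$, and Fact~\ref{known}(b) applies again.

\subsection{Proof of the completeness part of Theorem \ref{norules}}

Let $g(x_1,\dots,x_k)$ be either a primitive recursive function or the least-witness function of a primitive recursive predicate. Adding a dummy argument if necessary, assume $k\geq1$. By the $s$-$m$-$n$ theorem, there is a number $n$ such that $\PA$ proves the following. For all $\vec x$, the iterated application $n\cdot x_1\cdots x_{k-1}$ is defined, and applying it to $x_k$ gives $g(\vec x)$ whenever the latter is defined. Hence
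\begin{equation}\label{g}
\CLA9^-\vdash\All\vec x\,\bigl(\exists z(g(\vec x)=z)\rightarrow\Ex z(g(\vec x)=z)\bigr).
\end{equation}
The strategy justifying LC here obtains a name for $n$ from $0$ by $n$ calls to Succ, makes $k$ successive calls to App, and copies the last answer. By the theorem of $\PA$ just stated, the first $k-1$ calls must be answered correctly. So must the last, if $g(\vec x)$ is defined.

Now let $\PA$ prove that $\M$ wins $X$. Lemma~\ref{plan} gives an $e$ with $\PA\vdash\Plan_X(e)$. Applying \eqref{g} to the least-witness function of $Q_\sigma$ gives $R^\top_\sigma$. For $I_\sigma$, apply \eqref{g} to two primitive recursive functions of $\vec s,t$. One returns the number of a correct disjunct, and the other a witness $y$ for it when one is needed. The disjunct is then identified by using Eq to compare the first value with names for $0,\dots,m$. By Lemma~\ref{key}, $\CLA9^-$ proves $\top\rightarrow X$, and hence $X$.

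\section{$\CLAinf$, a theory of computability with recurrences}\label{rec}

We now extend the language by branching recurrence $\brc$, parallel recurrence $\prc$, and their duals, as defined in \cite{basis,sep}. The dual $\pcr A$ of $\prc A$ is the infinite disjunction $A\vee A\vee\cdots$, in which $k.\alpha$ is the move $\alpha$ in copy $k$. The definition \eqref{lc} of logical consequence is unchanged.

Let $b\leq d$ abbreviate $\exists z(z+b=d)$. The only rule of $\CLAinf$ is LC. Its finitely many axioms are those of Robinson's arithmetic $\mathbf Q$, the equation $1=0'$ (where $1$ is the constant), Succ, Eq, and the \emph{pigeonhole axiom}
\[
\mathrm{PH}:\quad\forall b\,\exists u\,\exists v\,\exists d\,\forall w\ \pcr\,\Ex x\All y\,
\Bigl((u\neq v\vee b\leq d)\wedge\bigl(w=u\vee w=v\rightarrow x=w\wedge y=d\bigr)\Bigr).
\]

\begin{theorem}\label{full}
A sentence of the extended language is computable iff it is provable in $\CLAinf$. Furthermore, one application of LC always suffices.
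\end{theorem}

This theory is not recursively enumerable, and that cannot be remedied even extensionally.

\begin{theorem}\label{nogo}
No $\Sigma^1_1$ set of computable sentences of the extended language represents all computable problems expressible in that language.
\end{theorem}

Consider a legal run of a game $\pcr\Ex x\All yF$. Say that $\bot$ \emph{stalls} if, in some copy, $x$ is chosen and $y$ is not. The \emph{table} of the run is the set $R$ of pairs of individuals chosen for $(x,y)$ in the completed copies. For elementary $F$, $\top$ wins iff $\bot$ stalls or $F$ holds of some pair in $R$. So, under any interpretation, a legal run of PH is won by $\top$ iff $\bot$ stalls or
\begin{equation}\label{ph}
\forall b\,\exists u\,\exists v\,\exists d\,\bigl((u\neq v\vee b\leq d)\wedge(u,d)\in R\wedge(v,d)\in R\bigr).
\end{equation}
To see this, take $w=u$ and $w=v$; for other $w$, any pair in $R$ will do.

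\subsection{Proof of the soundness part of Theorem \ref{full}}

To solve PH, choose $k$ in copy $k$, for every $k$. Unless Environment stalls, $R$ is the graph of a function $\NN\to\NN$. Such a function is either noninjective or unbounded, and either alternative gives \eqref{ph}. The other axioms are clearly computable. LC preserves computability, because $\brc$, $\wedge$ and modus ponens do \cite{intro,begin}.

\subsection{Proof of the completeness part of Theorem \ref{full}}

Let $\M$ solve $X$. We construct a machine $\K$ that wins \eqref{lc} under every interpretation, with the axioms as premises and $X$ as conclusion.

Every legal move of $X$ other than a replication ends in a constant, which follows its last period if it has one. Call this constant the \emph{argument} of the move. The machine $\K$ interleaves three tasks.
\begin{enumerate}
\item It sets $c_0=0$ and $c_1=1$. For $n\geq1$, it obtains $c_{n+1}$ by submitting $c_n$ to a copy of Succ.
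\item It opens one copy of PH, in which it has the role of $\bot$. It answers the $n$th choice of $x$ made there by choosing $c_n$ for $y$.
\item It simulates $\M$. It copies the moves of $\M$ into $X$ in order, replacing each argument $n$ by $c_n$. It passes Environment's moves in $X$ to $\M$ in order, after translating them. To translate an argument $c\notin\{0,1\}$, it asks Eq whether $c=c_0,\ c=c_1,\dots$, and replaces $c$ by the first $n$ for which the answer is positive. Other moves are passed unchanged.
\end{enumerate}
Let $\Gamma$ be the real run in $X$, and $\Delta$ the simulated run of $\M$. Obtain $\Gamma'$ from $\Gamma$ by replacing each move of $\K$ with the move of $\M$ it came from, and each move of Environment with its translation, if it ever receives one. Assume that Environment plays legally.

\begin{lemma}\label{legal}
$\Gamma$ and $\Gamma'$ are legal runs of $X$, whatever the interpretation and the providers' answers.
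\end{lemma}

\begin{proof}
Call two legal positions \emph{similar} if they differ only in the constants chosen for quantified variables. Similar positions have the same legal moves. Since choice connectives are binary, a legal move with an argument other than $0,1$ chooses a value for a variable in every thread it affects. So changing such an argument gives a legal move and leads to a similar position.

We show by induction that corresponding initial segments of $\Gamma$ and $\Gamma'$ are legal and similar. For a move of Environment, the step is immediate from the preceding paragraph. Consider a segment of $\Gamma'$ ending in $\top\alpha$. It is a $\top$-delay of the initial segment of $\Delta$ ending in this move, followed by some $\bot$-moves. That run is not $\top$-illegal, since $\M$ solves $X$. By the static property, $\alpha$ is legal in $\Gamma'$. As $c_0=0$ and $c_1=1$, the preceding paragraph shows that the corresponding move of $\Gamma$ is legal and preserves similarity.
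\end{proof}

Fix an interpretation. We may assume that the providers win all copies of the axioms other than PH, for otherwise $\K$ wins. Then the interpretation is a model of $\mathbf Q$, and $c_n$ names the value of the standard term $\bar n$. Recall that $\mathbf Q$ proves $\bar m\neq\bar n$ for $m\neq n$, and proves $b\leq\bar n\rightarrow b=\bar0\vee\dots\vee b=\bar n$ \cite[Chapter~I]{HP}.

Suppose the model has a nonstandard element $b$. In PH, $\K$ does not stall. Each $d$ occurs as a second coordinate in at most one pair of the table, and every such $d$ is standard, so $b\leq d$ fails. Thus \eqref{ph} is false. The provider of PH loses, and $\K$ wins.

Otherwise the model is isomorphic to $\NN$, and we identify the two. Every constant names the same individual as some $c_n$, so every translation terminates. Hence $\Gamma'$ is a $\top$-delay of $\Delta$, and is won by $\top$ in $X^\dagger$. The runs $\Gamma$ and $\Gamma'$ make the same replications and choose the same components. Moreover, each constant chosen in $\Gamma$ names the number chosen at the same place in $\Gamma'$. By induction on subformulas, $\Gamma$ under our interpretation has the same winner as $\Gamma'$ under the standard one. So $\K$ wins again.

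\subsection{The complexity of the underlying logic}

Identify numbers with finite sequences by a primitive recursive bijection. For a primitive recursive tree $T\subseteq\NN^{<\omega}$, let $X_T$ be
\[
\exists s\,\forall i\,\forall b\,\Bigl(\pcr\,\Ex x\All y\bigl(b=0\wedge(i<|s|\rightarrow x=i\wedge y=s_i)\bigr)\ \vee\ \Ex z\bigl(b\neq0\wedge z=s\wedge s\notin T\bigr)\Bigr).
\]
Consider $b=0$ and $b\neq0$ separately. A legal run with table $R$ is won by $\top$ iff either $\bot$ stalls, or $R\neq\emptyset$ and $\top$ chooses some $z\notin T$ with $(i,z_i)\in R$ for all $i<|z|$.

It follows that \emph{$X_T$ is computable iff $T$ is well-founded}. If $T$ is well-founded, ask $x=0,1,\dots$ in turn until the answers form a nonempty sequence outside $T$, and choose that sequence. If $f$ is an infinite path of $T$, Environment wins by answering each $x$ with $f(x)$.

Fix a uniformly primitive recursive sequence of trees $T_i$ for which $\{i: T_i\mbox{ is well-founded}\}$ is $\Pi^1_1$-complete \cite{Rog}. Call a sentence \emph{logically valid} if one HPM wins it under every interpretation.

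\begin{corollary}\label{hard}
The set of logically valid sentences of first-order CoL with recurrences is $\Pi^1_1$-hard. This remains true if only the parallel, or only the branching, recurrence and its dual are allowed.
\end{corollary}

\begin{proof}
By Theorem~\ref{full}, $T_i$ is well-founded iff \eqref{lc} is logically valid with the axioms of $\CLAinf$ as premises and $X_{T_i}$ as conclusion.

The machine $\K$ uses only independent copies of the premises, and $\prc$ also preserves computability. So $\brc$ may be replaced by $\prc$ in \eqref{lc}. Alternatively, replace $\pcr$ by the dual of $\brc$ in PH and $X_T$. Then $\top$ creates its copies by replication, $\bot$ answers each choice of $x$ at the node where it was made, and the arguments about tables are unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{nogo}}

Parallel recurrences applied to elementary formulas have no effect, so we may delete them. We also take bound variables to be distinct. Call a sentence $Y$ \emph{suitable} if it has the form
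\[
\mathsf Q_1\bigl(\mathsf Q_2\,\pcr\,\mathsf Q_3\Ex x\,\mathsf Q_4\All y\,F\ \vee\ \mathsf Q_5\Ex z\,G\bigr),
\]
where $F,G$ are elementary and the $\mathsf Q_i$ are strings of blind quantifiers. For $R\subseteq\NN^2$ and $z\in\NN\cup\{*\}$, let $W_Y(R,z)$ be the condition
\[
\mathsf Q_1\bigl(\mathsf Q_2\,\exists(x,y)\in R\ \mathsf Q_3\mathsf Q_4F\ \vee\ \mathsf Q_5G\bigr).
\]
Here $*$ means that $z$ is never chosen, and the second disjunct then counts as false. A legal run without stalling is won by $\top$ iff $W_Y(R,z)$ holds for its table and its choice of $z$. Note that $W_Y$ is monotone in $R$.

Call $Y$ \emph{strict} if it is suitable and $W_Y(\NN^2,*)$ is false. Identify functions with their graphs. Let $T_Y$ be the set of finite sequences $\rho$ for which there is no $z\in\NN$ such that $W_Y(g,z)$ holds for all eventually zero $g\supset\rho$. Clearly $T_Y$ is a tree.

\begin{lemma}\label{wf}
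If $Y$ is strict and computable, then $T_Y$ is well-founded.
\end{lemma}

\begin{proof}
Let $\M$ solve $Y$, and let $f:\NN\to\NN$. Let Environment answer each choice of $x$ immediately with $f(x)$. By strictness and monotonicity, $\M$ must choose some $z$. Let $n$ exceed all values of $x$ chosen by then. Against any $g$ that agrees with $f$ below $n$, $\M$ chooses the same $z$, and wins with a table contained in $g$. By monotonicity, $W_Y(g,z)$ holds. Hence $f{\restriction}n\notin T_Y$.
\end{proof}

\begin{lemma}\label{same}
If $Y^\dagger=X_T^\dagger$, then $Y$ is strict and $T_Y=T$.
\end{lemma}

\begin{proof}
We read off the form of $Y$ from its legal moves, ignoring blind quantifiers. The initial legal moves are $\top 0.k.c$ and $\top 1.c$, for all $k,c$. A choice operator at the top would give moves without periods. A branching operator would allow replications, and a parallel recurrence or its dual would give identical components. So the main operator is $\wedge$ or $\vee$.

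In the same way, the left component is $\prc$ or $\pcr$ applied to a formula $\Ex x\All yF$, and the right component is $\Ex zG$. The formulas $F$ and $G$ have no legal moves, so they are elementary. The run $\seq{\top0.0.0}$ is won by $\top$ in $X_T$, which excludes both $\wedge$ and $\prc$. So $Y$ is suitable. There is a legal run without stalling that has table $\NN^2$ and no choice of $z$. It is lost by $\top$ in $X_T$, so $Y$ is strict.

Runs with table $g$ show that $W_Y(g,z)$ holds iff $z\notin T$ and $z\subset g$. This holds for all eventually zero $g\supset\rho$ iff $z\notin T$ and $z\subseteq\rho$. Such a $z$ exists iff $\rho\notin T$.
\end{proof}

Suppose a $\Sigma^1_1$ set $\mathcal S$ of computable sentences represented every computable problem $X_{T_i}^\dagger$. By Lemmas~\ref{wf} and \ref{same},
\[
T_i\mbox{ is well-founded}\iff\exists\,Y\in\mathcal S\ \bigl(Y\mbox{ is strict and }T_Y=T_i\bigr).
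\]
Suitability is decidable. For suitable $Y$, both ``$Y$ is strict'' and ``$T_Y=T_i$'' are expressed by sentences of $\PA$ that can be found effectively from $Y$ and $i$. Arithmetical truth is $\Delta^1_1$, so the right side is $\Sigma^1_1$. This contradicts the $\Pi^1_1$-completeness of the left side, and Theorem~\ref{nogo} is proved.

\end{document}
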